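\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathcal{CC}}

\title{On Negatively Curved 3-Pseudomanifolds\\ with Property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct closed, negatively curved 3-pseudomanifolds whose fundamental groups have Kazhdan's property (T). This answers a question of Manning and Ruffoni. The examples are glued from congruent regular hyperbolic tetrahedra, so they also show that a piecewise hyperbolic metric does not force cubulability. They come from tetrahedra of finite groups, whose local actions are chamber-regular actions on triangulated surfaces that have large systole and are expanders at the same time. The resulting Kazhdan groups are hyperbolic, have the Pontryagin sphere as boundary and fall into infinitely many quasi-isometry classes.
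\end{abstract}

\section{Introduction}

The fundamental group of a closed hyperbolic 3-manifold contains many surface subgroups \cite{KM}. As a consequence it acts geometrically on a $\CAT(0)$ cube complex \cite{BW}, and it is virtually special \cite{Agol}. Such a group is very far from having Kazhdan's property (T). In fact, by \cite{Fujiwara} and geometrization, no infinite fundamental group of a compact 3-manifold has property (T).

A \textit{closed 3-pseudomanifold} differs from a closed 3-manifold only at finitely many points, near which it is the cone over a surface. Negatively curved examples arise by coning off the boundary of a hyperbolic 3-manifold, see \cite{FM} for the case of cusps, and from simplices of finite groups \cite{JS}. It is natural to ask how much of the theory of 3-manifolds survives these isolated singularities. Manning and Ruffoni recently showed that cubulability does not: they constructed negatively curved 3-pseudomanifolds whose fundamental groups have infinite Kazhdan \textit{subgroups} \cite{MR}. They ask whether the whole fundamental group of a negatively curved, or just aspherical, closed 3-pseudomanifold can have property (T) \cite[Question 6.5]{MR}. They also ask whether cubulability is restored if the metric is piecewise hyperbolic \cite[Section 6]{MR}. In this article we answer the first question positively and the second negatively.

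Our construction resembles the one by which Stamer and Titz Mite obtained exotic $\tilde C_2$-lattices \cite{ST}. They first find chamber-regular actions on a finite geometry with exceptional properties, in their case a generalized quadrangle. They then assemble such actions into a triangle of groups with trivial face group and read off the geometry of the development from its vertex links. We work one dimension higher, with thin complexes in place of thick ones. The finite geometries we need are the following surfaces. Here a simplicial complex is called \textit{$\ell$-large} if it is flag and has no induced cycle of length $m$ with $4\le m<\ell$.

\begin{proposition}\label{prop:intro}
Let $\ell\ge 7$ and $\varepsilon>0$. For every sufficiently large prime $p$ there is a closed, orientable, triangulated surface $\Sigma$ with vertices of three types, all of valency $2p$, such that the following hold.
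\begin{enumerate}
\item A group of type-preserving automorphisms acts regularly on the triangles of $\Sigma$.
\item The complex $\Sigma$ is $\ell$-large.
\item The vertices of any two types span a $p$-regular bipartite graph whose second largest eigenvalue is at most $\varepsilon p$.
\end{enumerate}
\end{proposition}

The second property is responsible for negative curvature and the third for property (T). The difficulty lies in having both. The usual way to remove short loops from a surface is to pass to homology covers, and this gives no control over the spectrum. We use only those cohomology classes which are polynomial of bounded degree. There are enough of them to open up every short loop, and they keep the nilpotency class of the rotation group bounded as $p$ grows. A bounded class in turn implies expansion.

Gluing four of these local actions, we obtain our main result.

\begin{theorem}[Main Theorem]\label{thm:main}
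There is a closed, orientable 3-pseudomanifold $P$ with the following properties.
\begin{enumerate}
\item If every 3-simplex is given the metric of a regular hyperbolic tetrahedron of edge length one, then $P$ is locally $\CAT(-1)$.
\item The group $\pi_1(P)$ is infinite and has property (T).
\item The group $\pi_1(P)$ is torsion-free and hyperbolic, and its boundary is the Pontryagin sphere.
\item The space $P$ is obtained from a compact hyperbolic 3-manifold with totally geodesic boundary by coning off each boundary component.
\end{enumerate}
The fundamental groups of such pseudomanifolds represent infinitely many quasi-isometry classes.
\end{theorem}

A Kazhdan group fixes a point whenever it acts on a finite-dimensional $\CAT(0)$ cube complex \cite{NR}, so none of these groups is cubulable. The construction is explicit and uses no computer calculations. Here is one of the groups it produces.

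\begin{example}\label{exp:presentation}
Let $p>42^{2^{47}}$ be a prime. Let $\Gamma$ be the group generated by four involutions $s_0,s_1,s_2,s_3$, subject to the relations which say that
\[
\langle s_is_j,\; s_is_k\rangle \text{ has exponent $p$ and nilpotency class at most $48$}
\]
for all pairwise distinct $i,j,k$. Then $\Gamma$ is a hyperbolic group with property (T). It acts chamber-regularly on the universal cover of a closed aspherical 3-pseudomanifold.
\end{example}

Several ingredients come from earlier work. Hyperbolic Kazhdan groups have been obtained from \textit{triangles} of finite groups, by Lubotzky, Manning and Wilton using Ramanujan graphs \cite{LMW}, and by Caprace, Conder, Kaluba and Witzel using, among others, $p$-groups \cite{CCKW}. The Kazhdan subgroups in \cite{MR} come from \cite{LMW}. Pseudomanifolds with $\ell$-large links were constructed in all dimensions by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}, and we rely on their curvature criterion. Deducing property (T) from angles between finite subgroups goes back to \cite{DJ,EJ}, and the angle estimate for nilpotent groups is taken from \cite{EJK}. Hyperbolic groups with Pontryagin sphere boundary were already known to form infinitely many quasi-isometry classes, see the discussion in \cite{MR}. The new ingredient is the systole estimate in Proposition \ref{prop:systole}. To our knowledge, Theorem \ref{thm:main} gives the first Kazhdan groups with this boundary.

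Our vertex links have very large genus, so we say nothing about singularities of low genus \cite[Question 6.3]{MR}. We also do not know whether our groups are residually finite.

The article is organized as follows. In Section \ref{sec:simplices} we define a family of finite groups and their coset complexes. Section \ref{sec:local} contains the local criteria for negative curvature and for fixed points. In Section \ref{sec:surfaces} we study the two-dimensional members of the family and prove Proposition \ref{prop:intro}. The three-dimensional members are treated in Section \ref{sec:main}, where we prove the Main Theorem.

\section{Simplices of groups}\label{sec:simplices}

\subsection{Coset complexes and developments}

Let $G$ be a group generated by a finite set $T$ of involutions, where $|T|\ge2$. For $J\subseteq T$ we write $G_J=\langle J\rangle$.

\begin{definition}
The pair $(G,T)$ has the \textit{intersection property} if $G_J\cap G_K=G_{J\cap K}$ for all $J,K\subseteq T$. In that case the \textit{coset complex} $\CC(G,T)$ is the simplicial complex whose vertices of type $s\in T$ are the left cosets of $G_{T\setminus\{s\}}$ and whose maximal simplices, called \textit{chambers}, are the sets $\{gG_{T\setminus\{s\}}\mid s\in T\}$ with $g\in G$.
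\end{definition}

The following facts are immediate from the intersection property.

\begin{observation}\label{obs:coset}
The complex $\CC(G,T)$ is connected, and $G$ acts on it preserving types. The face of the base chamber with set of types $J$ has stabilizer $G_{T\setminus J}$. In particular the action is regular on chambers, and we identify the chambers with the elements of $G$. The face of the chamber $g$ opposite to its vertex of type $s$ lies in exactly two chambers, namely $g$ and $gs$. If $|T|\geq 3$, the link of a vertex of type $s$ is isomorphic to $\CC(G_{T\setminus\{s\}},T\setminus\{s\})$.
\end{observation}

If $|T|=4$, the groups $G_J$ with $J\ne T$ and the inclusions between them form a \textit{tetrahedron of groups} with trivial chamber group. Its \textit{fundamental group} is the colimit of this diagram.

\begin{lemma}\label{lem:development}
Let $|T|=4$, let $P=\CC(G,T)$ and let $X$ be the universal cover of $P$. Let $\Gamma$ be the group of all lifts of elements of $G$ to $X$, so that there is an exact sequence
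\[
1\to\pi_1(P)\to\Gamma\to G\to1 .
\]
Then $\Gamma$ acts regularly on the chambers of $X$, and it is the fundamental group of the tetrahedron of groups $(G_J)_{J\ne T}$. The groups $G_J$ with $J\neq T$ embed in $\Gamma$.
\end{lemma}

\begin{proof}
The group $\pi_1(P)$ acts regularly on the lifts of any simplex of $P$. Hence $\Gamma$ is regular on chambers, and the stabilizer in $\Gamma$ of a simplex of $X$ maps isomorphically onto the stabilizer in $G$ of its image. Since $\Gamma$ preserves types, a chamber is a strict fundamental domain. As $X$ is simply connected, $\Gamma$ is the colimit of the stabilizers of the faces of that chamber by \cite[Corollary II.12.21]{BH}.
\end{proof}

\subsection{A family of finite groups}\label{subsec:family}

Fix an odd prime $p$ and an integer $d$ with $1\le d<p$.

\begin{definition}
Let $T$ be a non-empty finite set. Let $F(T)$ be the free product of groups of order two generated by the elements of $T$, and let $F^+(T)$ be the subgroup of words of even length. It is free of rank $|T|-1$. Let $I$ be the augmentation ideal of the group algebra $\FF_p[F^+(T)]$ and put
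\begin{gather*}
N_d(T)=\{g\in F^+(T)\mid g-1\in I^{d+1}\},\\
G_d(T)=F(T)/N_d(T),\qquad B_d(T)=F^+(T)/N_d(T).
\end{gather*}
\end{definition}

The subgroup $N_d(T)$ is characteristic in $F^+(T)$, hence normal in $F(T)$. We call the elements of $B_d(T)$ the \textit{even} elements of $G_d(T)$.

\begin{observation}\label{obs:groups}
\begin{enumerate}
\item The group $B_d(T)$ embeds in $1+I/I^{d+1}$. So it is a finite $p$-group of nilpotency class at most $d$. Since $g^p-1=(g-1)^p$ and $p>d$, all its elements satisfy $g^p=1$.
\item If $|T|=2$, then $G_d(T)$ is dihedral of order $2p$.
\item Every map $T\to T'$ induces a homomorphism $G_d(T)\to G_d(T')$, because a homomorphism of groups respects the powers of the augmentation ideals.
\item If $\emptyset\ne J\subseteq T$, the inclusion has a left inverse $T\to J$. Hence $G_d(J)$ is the subgroup of $G_d(T)$ generated by $J$.
\end{enumerate}
\end{observation}

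\begin{remark}\label{rem:jennings}
By the formula of Jennings and Lazard for dimension subgroups \cite{Passi} and since $d<p$, the group $B_d(T)$ is the largest quotient of $F^+(T)$ that has exponent $p$ and class at most $d$. We use this only to write down the presentation in Example \ref{exp:presentation}.
\end{remark}

\begin{lemma}\label{lem:intersection}
The pair $(G_d(T),T)$ has the intersection property.
\end{lemma}

\begin{proof}
Write $G=G_d(T)$ and let $J,K\subseteq T$ be non-empty. First assume that there is some $u\in J\cap K$. The map that fixes $J$ pointwise and sends $T\setminus J$ to $u$ induces an endomorphism of $G$. It is the identity on $G_J$ and maps $G_K$ into $G_{J\cap K}$. Hence $G_J\cap G_K=G_{J\cap K}$.

Now assume that $J$ and $K$ are disjoint, and pick $s\in J$ and $u\in K$. By the first case $G_J\cap G_K\subseteq G_J\cap G_{K\cup\{s\}}=\langle s\rangle$. Sending $T\setminus\{s\}$ to $u$ and fixing $s$ gives a homomorphism onto the dihedral group $\langle s,u\rangle$ that maps $G_K$ into $\langle u\rangle$. So $s\notin G_K$.
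\end{proof}

\begin{notation}
We denote the complex $\CC(G_d(T),T)$ by $\Sigma_d$ if $|T|=3$ and by $P_d$ if $|T|=4$. The prime $p$ is suppressed.
\end{notation}

For $|T|=2$ the coset complex is a cycle of length $2p$. So by Observation \ref{obs:coset} the complex $\Sigma_d$ is a closed connected surface all of whose vertices have valency $2p$, and every vertex link of $P_d$ is isomorphic to $\Sigma_d$. Two chambers with a common face of codimension one have different parity, so $\Sigma_d$ and $P_d$ are orientable.

\section{Pseudomanifolds of dimension 3}\label{sec:local}

\subsection{Definitions}

\begin{definition}
A \textit{3-pseudomanifold} is a connected simplicial complex in which the link of every vertex is a closed connected surface. It is \textit{closed} if it is finite, and \textit{orientable} if its 3-simplices can be oriented coherently. It is \textit{locally $\ell$-large} if all its vertex links are $\ell$-large.
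\end{definition}

So $P_d$ is a closed orientable 3-pseudomanifold. Links in an $\ell$-large complex are again $\ell$-large, so the last notion agrees with the one in \cite{JS}.

\begin{definition}
The \textit{systole} $\sys(\Sigma)$ of a triangulated surface $\Sigma$ is the least length of a closed edge path that is not null-homotopic. Such a path is called \textit{essential}.
\end{definition}

\subsection{The local approach to curvature}

We collect the results from the literature that we need, specialized to our setting.

\begin{theorem}\label{thm:JS}
Let $P$ be a closed, orientable, locally $\ell$-large 3-pseudomanifold with $\ell\ge7$.
\begin{enumerate}
\item The universal cover of $P$ is contractible and $\pi_1(P)$ is hyperbolic \cite[Theorems 4.1 and 2.1]{JS}.
\item The boundary of $\pi_1(P)$ is the Pontryagin sphere \cite{Zawislak}.
\item There is an absolute constant $\ell_0\geq 7$ with the following property. If $\ell\ge\ell_0$ and every 3-simplex carries the metric of a regular hyperbolic tetrahedron of edge length one, then $P$ is locally $\CAT(-1)$ \cite[Theorem 14.1]{JS}.
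\end{enumerate}
\end{theorem}

For surfaces, largeness reduces to a bound on the systole.

\begin{lemma}\label{lem:large}
Let $\Sigma$ be a closed triangulated surface whose vertices can be properly colored with three types and all have valency $2p\geq 6$. If $2p\ge\ell$ and $\sys(\Sigma)\ge\ell\ge4$, then $\Sigma$ is $\ell$-large.
\end{lemma}

\begin{proof}
There are no four pairwise adjacent vertices. So if $\Sigma$ is not $\ell$-large, it contains an embedded cycle of length $m<\ell$ that is either induced with $m\ge4$, or has length three and does not span a 2-simplex. This cycle is null-homotopic, so it bounds a disc $D$. For a vertex $v$ of $D$ let $n_v$ be the number of triangles of $D$ containing it. By the choice of the cycle, $D$ has an interior vertex, and $n_v\ge2$ for every boundary vertex. Euler's formula gives
\[
6=\sum_{v\notin\partial D}(6-n_v)+\sum_{v\in\partial D}(3-n_v)\le(6-2p)+m .
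\]
So $m\ge2p\ge\ell$, a contradiction.
\end{proof}

\subsection{The local approach to fixed points}

For a finite group $A$ let $\mu_A=\frac1{|A|}\sum_{a\in A}a$. The next lemma is a version of the criteria in \cite{DJ,EJ}. Working with averaging operators on Banach spaces is an idea of Oppenheim \cite{Oppenheim}. We include a short proof and do not optimize the constant.

\begin{lemma}\label{lem:fixed}
Let $\Lambda$ be a group generated by subgroups $A_1,A_2,A_3$ such that each $A_{ij}=\langle A_i,A_j\rangle$ is finite. Let $\Lambda$ act on a Banach space $E$ by affine isometries, with linear part $\pi$. Assume that
\[
\|\pi(\mu_{A_i}\mu_{A_j}-\mu_{A_{ij}})\|\le\tfrac1{21}\qquad\text{for all } i\ne j .
\]
Then $\Lambda$ has a fixed point.
\end{lemma}

\begin{proof}
For $x\in E$ let $M_ix$ be the barycenter of the orbit $A_ix$. The maps $M_i$ are 1-Lipschitz and idempotent, and $M_ix=x$ if and only if $A_i$ fixes $x$. Put $\delta(x)=\max_i\|x-M_ix\|$.

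Let $i\ne j$ and let $b$ be the barycenter of $A_{ij}x$. Then $b$ is fixed by $A_{ij}$ and $\pi(\mu_{A_{ij}})(x-b)=0$. Therefore
\[
\|M_iM_jx-b\|=\|\pi(\mu_{A_i}\mu_{A_j}-\mu_{A_{ij}})(x-b)\|\le\tfrac1{21}\|x-b\| .
\]
As $\|x-M_iM_jx\|\le2\delta(x)$, we get $\|x-b\|\le\frac{21}{10}\delta(x)$ and then $\|M_iM_jx-b\|\le\frac1{10}\delta(x)$. The same holds with $i$ and $j$ exchanged, so
\[
\|M_iM_jx-M_jM_ix\|\le\tfrac15\delta(x).\tag{$*$}
\]
In particular $\|M_jM_ix-M_ix\|\le\frac15\delta(x)+\|M_jx-x\|$, which gives $\delta(M_ix)\le\frac65\delta(x)$.

Now put $z=M_3x$, $y=M_2z$ and $x'=M_1y$. Then $M_1x'=x'$, and $(*)$ yields
\begin{align*}
\|M_2x'-x'\|&=\|M_2M_1y-M_1M_2y\|\le\tfrac15\delta(y),\\
\|M_3x'-x'\|&\le\|M_3M_1y-M_1M_3y\|+\|M_3M_2z-M_2M_3z\|\le\tfrac15\delta(y)+\tfrac15\delta(z).
\end{align*}
Hence $\delta(x')\le\frac15\left(\frac{36}{25}+\frac65\right)\delta(x)\le\frac35\delta(x)$, while $\|x'-x\|\le3\delta(x)$. Iterating $x\mapsto x'$ gives a Cauchy sequence. The continuous function $\delta$ vanishes at its limit, so the limit is fixed by $\Lambda$.
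\end{proof}

The hypothesis will be verified with the following estimate. The first part and its proof are due to Ershov, Jaikin-Zapirain and Kassabov \cite{EJK}. Put
\[
\varepsilon_k=2p^{-2^{1-k}} .
\]

\begin{lemma}\label{lem:angle}
Let $B$ be a finite $p$-group of class at most $k$ that is generated by two subgroups $A$ and $A'$, and let $\nu=\mu_A\mu_{A'}-\mu_B$.
\begin{enumerate}
\item If $\pi$ is a unitary or orthogonal representation of $B$, then $\|\pi(\nu)\|\le\varepsilon_k$.
\item If $\pi$ is a linear isometric representation of $B$ on an $L^q$-space with $2\le q<\infty$, then $\|\pi(\nu)\|\le2\varepsilon_k^{2/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part we may assume that $\pi$ is a non-trivial irreducible unitary representation on a space $H$, so that $\pi(\mu_B)=0$. If $\dim H=1$, one of $A$ and $A'$ acts non-trivially and $\pi(\nu)=0$. This covers $k=1$, and we proceed by induction.

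Let $\dim H>1$, so $\dim H\ge p$. The $k$-th term of the lower central series of $B$ acts by scalars. Hence the conjugation representation $\tau$ on $\End(H)$, with the Hilbert--Schmidt inner product, factors through a group of class at most $k-1$. Let $\xi$ and $\eta$ be unit vectors fixed by $A$ and $A'$ respectively, and let $e_\xi,e_\eta\in\End(H)$ be the orthogonal projections onto their spans. These are unit vectors fixed by $\tau(A)$ and $\tau(A')$. By Schur's lemma $\tau(\mu_B)e_\eta=\id/\dim H$. So
\[
|\langle\xi,\eta\rangle|^2=\langle e_\xi,e_\eta\rangle=\langle e_\xi,\tau(\nu)e_\eta\rangle+\frac1{\dim H}\le\varepsilon_{k-1}+\frac1p\le\varepsilon_k^2 .
\]
The supremum of $|\langle\xi,\eta\rangle|$ over all such pairs is $\|\pi(\mu_A\mu_{A'})\|$, which proves the first part.

For the second part let $E$ be the $L^q$-space and let $\rho$ be the right regular representation of $B$. The map $\xi\mapsto(\pi(g)\xi)_{g\in B}$ is a multiple of an isometric embedding $E\to\ell^q(B;E)$, and it intertwines $\pi$ with $\rho\otimes\id$. By Fubini's theorem, $\|\pi(\nu)\|$ is therefore at most the norm of $\rho(\nu)$ on $\ell^q(B)$. This operator has norm at most $\varepsilon_k$ on $\ell^2(B)$ and at most $2$ on $\ell^\infty(B)$. The Riesz--Thorin theorem finishes the proof.
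\end{proof}

\section{The surfaces $\Sigma_d$}\label{sec:surfaces}

In this section we show that the systole of $\Sigma_d$ is large as soon as $d$ is large, \textit{uniformly in the prime} $p>d$. Let $T=\{s_1,s_2,s_3\}$ and abbreviate $F=F^+(T)$ and $B_d=B_d(T)$. We put
\[
r_1=s_2s_3,\qquad r_2=s_3s_1,\qquad r_3=s_2s_1=r_1r_2 .
\]
Any two of these elements freely generate $F$.

A vertex of $\Sigma_d$ of type $s_i$, or of type $i$ for short, is a coset of a dihedral group. We identify it with the set of its even elements, which is a left coset of $\langle r_i\rangle$ in $B_d$. If two dihedral cosets of different types meet, they meet in one even and one odd element. We record the outcome.

\begin{observation}\label{obs:vertices}
Two vertices of $\Sigma_d$ are equal or adjacent if and only if they intersect as subsets of $B_d$. Adjacent vertices have exactly one common element. For $d\le d'<p$ the natural map $\Sigma_{d'}\to\Sigma_d$ is an isomorphism on vertex links, hence a covering. Every permutation of $T$ induces automorphisms of these surfaces that permute the types accordingly and commute with the coverings.
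\end{observation}

\subsection{Polynomial functions}

We use the standard calculus of polynomial functions on a group, see \cite{Passi}. A function $f\colon F\to\FF_p$ is extended linearly to $\FF_p[F]$. For $h\in F$ we put $\partial_hf(g)=f(gh)-f(g)$.

\begin{definition}
Let $k\geq 0$. A function $f\colon F\to\FF_p$ has \textit{degree at most $k$} if it vanishes on $I^{k+1}$. Only the zero function has negative degree.
\end{definition}

The functions of degree at most $k$ form a vector space that is invariant under left and right translations. Homomorphisms $F\to\FF_p$ have degree at most one. The ideal $I^{k+1}$ is spanned by the elements $x(h-1)$ with $x\in I^k$ and $h\in F$. So $f$ has degree at most $k$ if and only if every $\partial_hf$ has degree at most $k-1$.

\begin{lemma}\label{lem:polynomial}
\begin{enumerate}
\item If $f$ and $f'$ have degree at most $k$ and $k'$, then $ff'$ has degree at most $k+k'$.
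\item Functions of degree at most $d$ factor through $B_d$. For every $g\ne1$ in $B_d$ there is such a function $\phi$ with $\phi(1)=0$ and $\phi(g)=1$.
\item If $u_1$ and $u_2$ have degree at most $k$, then there is a function $J$ of degree at most $k+1$ with $\partial_{r_1}J=u_1$ and $\partial_{r_2}J=u_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows by induction on $k+k'$ from the identity
\[
\partial_h(ff')=(\partial_hf)f'+f(\partial_hf')+(\partial_hf)(\partial_hf').
\]
The functions of degree at most $d$ are the linear forms on $\FF_p[F]/I^{d+1}$, and $B_d$ is the image of $F$ in this algebra. If $g\neq 1$, then $1$ and $g-1$ are linearly independent there. This proves the second part.

For the third part, a function $J$ with the prescribed differences exists because the Cayley graph of $F$ with respect to $r_1,r_2$ is a tree. The elements $r_1-1$ and $r_2-1$ generate $I$ as a left ideal, so $I^{k+2}=I^{k+1}(r_1-1)+I^{k+1}(r_2-1)$. For $x\in I^{k+1}$ we have $J(x(r_i-1))=u_i(x)=0$.
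\end{proof}

The next lemma says that non-adjacency in $\Sigma_d$ is witnessed by functions of degree at most $d$, although the vertices are sets of size $p$.

\begin{lemma}\label{lem:separation}
Let $v$ and $w$ be disjoint vertices of $\Sigma_d$ and let $i$ be the type of $v$. Then there is a function $f$ of degree at most $d$ with $\partial_{r_i}f=0$ that is equal to $1$ on $v$ and to $0$ on $w$.
\end{lemma}

\begin{proof}
After a left translation we may assume that $w=\langle r_j\rangle$. First let $j\ne i$. Let $\chi_i,\chi_j\colon F\to\FF_p$ be the homomorphisms with $\chi_i(r_i)=\chi_j(r_j)=1$ and $\chi_i(r_j)=\chi_j(r_i)=0$. They factor through $B_d$. Define
\[
\theta\colon B_d\to B_d,\qquad\theta(g)=r_j^{-\chi_j(g)}\,g\,r_i^{-\chi_i(g)} .
\]
Then $\theta(gr_i)=\theta(g)$, so $\theta$ is constant on $v$, and $\theta$ is equal to $1$ on $w$. If $\theta(g)=1$, then $g\langle r_i\rangle$ meets $w$. Hence the value of $\theta$ on $v$ is not $1$. By Lemma \ref{lem:polynomial} there is a function $\phi$ of degree at most $d$ with $\phi(1)=0$ and $\phi(\theta(v))=1$. Put $f=\phi\circ\theta$.

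It remains to bound the degree of $f$. Modulo $I^{d+1}$ we have $r^t=\sum_{a=0}^d\binom ta(r-1)^a$ for $r\in F$. Since $d<p$, the coefficient $\binom ta$ is a polynomial of degree $a$ in $t\in\FF_p$. Therefore
\[
f(g)=\sum_{a,b=0}^d\binom{-\chi_j(g)}{a}\binom{-\chi_i(g)}{b}\,\phi\big((r_j-1)^a\,g\,(r_i-1)^b\big).
\]
As functions of $g$, the three factors have degree at most $a$, $b$ and $d-a-b$. So $f$ has degree at most $d$.

If $j=i$, the same proof works with $\theta(g)=gr_i^{-\chi_i(g)}$, where $\chi_i$ is any homomorphism with $\chi_i(r_i)=1$.
\end{proof}

\subsection{Short loops}

\begin{lemma}\label{lem:base}
We have $\sys(\Sigma_2)\ge4$.
\end{lemma}

\begin{proof}
We have to show that any three pairwise adjacent vertices span a 2-simplex. Call them $v_1,v_2,v_3$, with $v_i$ of type $i$. After a translation we may assume that $1\in v_1\cap v_3$. Then $v_2=r_1^x\langle r_2\rangle$ for some $x\in\FF_p$. Since $v_2$ meets $v_3$, we have $r_1^xr_2^y=(r_1r_2)^z$ in $B_2$ for some $y,z\in\FF_p$.

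Put $\alpha=r_1-1$ and $\beta=r_2-1$. The monomials of degree at most two in the non-commuting elements $\alpha,\beta$ form a basis of $\FF_p[F]/I^3$. Comparing the coefficients of $\alpha$ and $\beta$ gives $x=y=z$. Comparing those of $\beta\alpha$ gives $\binom z2=0$. So $x\in\{0,1\}$. If $x=0$, the three vertices belong to the chamber $1$. If $x=1$, they belong to the chamber $s_2$.
\end{proof}

The following lemma is the heart of the construction.

\begin{lemma}\label{lem:step}
Let $m\ge4$ and $d'=(m-2)d<p$. If $\sys(\Sigma_d)\ge m$, then $\sys(\Sigma_{d'})\ge m+1$.
\end{lemma}

\begin{proof}
A covering maps essential paths to essential paths, so $\sys(\Sigma_{d'})\ge m$. Assume that there is an essential closed edge path in $\Sigma_{d'}$ with vertices $\tilde v_1,\dots,\tilde v_m$, indexed modulo $m$. Its image $v_1,\dots,v_m$ is a shortest essential path in $\Sigma_d$. Two of its vertices that are not consecutive can be neither equal nor adjacent, since otherwise the path would split into two shorter closed paths, one of them essential. By Observation \ref{obs:vertices} we thus have
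\[
v_1\cap v_k=\emptyset\quad\text{for }3\le k\le m-1,\qquad v_2\cap v_m=\emptyset .
\]
Let $i_k$ be the type of $v_k$. After permuting the types we may assume that $i_2=2$.

Multiplying $m-3$ functions from Lemma \ref{lem:separation}, we obtain a function $\Phi$ of degree at most $(m-3)d$ with
\[
\Phi=1\text{ on }v_1,\qquad\Phi=0\text{ on }v_3,\dots,v_{m-1}.
\]
The same lemma gives a function $f$ of degree at most $d$ with
\[
\partial_{r_2}f=0,\qquad f=1\text{ on }v_2,\qquad f=0\text{ on }v_m .
\]
The product $\Phi\cdot\partial_{r_1}f$ has degree at most $d'-1$. By Lemma \ref{lem:polynomial} there is a function $J$ of degree at most $d'$ with $\partial_{r_1}J=\Phi\cdot\partial_{r_1}f$ and $\partial_{r_2}J=0$. We claim that
\[
\partial_{r_i}J=\Phi\cdot\partial_{r_i}f\qquad\text{for } i=1,2,3.\tag{$**$}
\]
For $i=1$ this is the definition, and for $i=2$ both sides vanish. Since $r_3=r_1r_2$ and both $J$ and $f$ are invariant under right multiplication by $r_2$, we have $\partial_{r_3}J=\partial_{r_1}J$ and $\partial_{r_3}f=\partial_{r_1}f$. This proves the claim.

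Choose $g_0\in F$ mapping to the common element of $\tilde v_m$ and $\tilde v_1$ in $B_{d'}$. For $k=1,\dots,m$ choose $t_k\ge0$ such that $g_k=g_{k-1}r_{i_k}^{t_k}$ maps to the common element of $\tilde v_k$ and $\tilde v_{k+1}$. Then $g_m$ and $g_0$ have the same image in $B_{d'}$, so $J(g_m)=J(g_0)$.

On the other hand, the elements $h_t=g_{k-1}r_{i_k}^t$ all map into $v_k$, and $(**)$ gives
\[
J(g_k)-J(g_{k-1})=\sum_{t=0}^{t_k-1}\Phi(h_t)\big(f(h_{t+1})-f(h_t)\big).
\]
For $3\le k\le m-1$ this sum is zero because $\Phi$ vanishes on $v_k$. For $k=2$ and $k=m$ it is zero because $f$ is constant on $v_k$. For $k=1$ it telescopes to $f(g_1)-f(g_0)$, which is equal to $1$ because $g_1$ maps into $v_2$ and $g_0$ maps into $v_m$. Hence $J(g_m)-J(g_0)=1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:systole}
Let $\ell\ge4$ and $d=2(\ell-3)!$. For every prime $p>d$ we have $\sys(\Sigma_d)\ge\ell$, and $\Sigma_d$ is $\ell$-large.
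\end{proposition}

\begin{proof}
The bound on the systole follows by induction on $\ell$ from Lemmas \ref{lem:base} and \ref{lem:step}. Since $2p>2d\ge\ell$, Lemma \ref{lem:large} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:intro}]
Let $d=2(\ell-3)!$ and let $p>d$ be so large that $\varepsilon_d\le\varepsilon$. We take $\Sigma=\Sigma_d$. The first two properties are Observation \ref{obs:coset} and Proposition \ref{prop:systole}. Let $\rho$ be the right regular representation of $B_d$. The functions on the vertices of type $i$ form the image of $\rho(\mu_{\langle r_i\rangle})$. Up to the factor $p$, the adjacency operator from type $j$ to type $i$ is the restriction of this projection to the image of $\rho(\mu_{\langle r_j\rangle})$. By Lemma \ref{lem:angle} this restriction has norm at most $\varepsilon_d$ on the orthogonal complement of the constants.
\end{proof}

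\section{Chamber-regular actions on 3-pseudomanifolds}\label{sec:main}

We now assemble four copies of the local action from Section \ref{sec:surfaces}. Let $S=\{s_0,s_1,s_2,s_3\}$ and recall that $P_d$ is the coset complex of $G_d(S)$. Let $\Gamma$ be the fundamental group of the associated tetrahedron of groups. Its face groups have order two, its edge groups are dihedral of order $2p$, and its vertex groups are the groups $G_d(J)$ with $|J|=3$. By Lemma \ref{lem:development} it acts chamber-regularly on the universal cover of $P_d$ and contains $\pi_1(P_d)$ with finite index.

\begin{theorem}\label{thm:precise}
Let $\ell\ge7$, let $d=2(\ell-3)!$ and let $p>d$ be a prime. Then $P_d$ is a closed, orientable, locally $\ell$-large 3-pseudomanifold, and the following hold.
\begin{enumerate}
\item If $p\ge42^{2^{d-1}}$, then $\Gamma$ and $\pi_1(P_d)$ have property (T).
\item Let $2\le q<\infty$. If $p$ is sufficiently large in terms of $d$ and $q$, then every affine isometric action of $\pi_1(P_d)$ on an $L^q$-space has a fixed point.
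\end{enumerate}
\end{theorem}

\begin{proof}
We saw in Subsection \ref{subsec:family} that $P_d$ is a closed orientable 3-pseudomanifold with vertex links $\Sigma_d$. These are $\ell$-large by Proposition \ref{prop:systole}.

Let $\Gamma^+\le\Gamma$ be the preimage of $B_d(S)$. It has index two, contains $\pi_1(P_d)$ and consists of the words of even length in $S$. Since $s_is_j=(s_0s_i)^{-1}(s_0s_j)$, it is generated by the three subgroups
\[
A_i=\langle s_0s_i\rangle,\qquad i=1,2,3 .
\]
For $i\ne j$ the group $\langle A_i,A_j\rangle$ is the even part $B_d(\{s_0,s_i,s_j\})$ of a vertex group. So it is a finite $p$-group of class at most $d$, and Lemma \ref{lem:angle} applies to it with $k=d$.

If $p\ge42^{2^{d-1}}$, then $\varepsilon_d\le\frac1{21}$. By Lemma \ref{lem:fixed} every affine isometric action of $\Gamma^+$ on a real Hilbert space has a fixed point. So $\Gamma^+$ has property (T) by the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}. Property (T) passes to subgroups and overgroups of finite index \cite[Theorem 1.7.1]{BHV}, which proves the first statement.

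If $p$ is so large that $2\varepsilon_d^{2/q}\le\frac1{21}$, the same two lemmas show that every affine isometric action of $\Gamma^+$ on an $L^q$-space has a fixed point. An action of $\pi_1(P_d)$ on an $L^q$-space $E$ induces an action of $\Gamma^+$ on the $\ell^q$-sum of finitely many copies of $E$, which is again an $L^q$-space. A fixed point of the induced action gives one of the original action.
\end{proof}

\begin{remark}
For $\ell=7$ we have $d=48$. By Remark \ref{rem:jennings} the group $\Gamma$ is then the group from Example \ref{exp:presentation}. The claims made there follow from Theorems \ref{thm:JS} and \ref{thm:precise}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell=\ell_0$ be the constant from Theorem \ref{thm:JS}, let $d=2(\ell-3)!$ and let $p\ge42^{2^{d-1}}$ be a prime. Put $P=P_d$.

By Theorems \ref{thm:precise} and \ref{thm:JS} the space $P$ is locally $\CAT(-1)$ for the stated metric, and $\pi_1(P)$ is a hyperbolic Kazhdan group whose boundary is the Pontryagin sphere. Since $P$ is a finite aspherical complex, $\pi_1(P)$ is torsion-free. Since $P$ is orientable, $H_3(\pi_1(P);\mathbb Z)=H_3(P;\mathbb Z)\ne0$. So $\pi_1(P)$ is non-trivial and therefore infinite. This proves the first three properties.

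For the fourth, remove a small open cone neighborhood of every vertex of $P$. What remains is a compact 3-manifold $M$ glued from truncated tetrahedra, with $2p$ of them around each interior edge. Since $\pi/p<\pi/3$, there is a regular truncated hyperbolic tetrahedron with dihedral angle $\pi/p$ whose truncating triangles are orthogonal to the adjacent faces. Giving each piece this shape makes $M$ a hyperbolic manifold with totally geodesic boundary.

Finally we let $p$ vary. The Ahlfors regular conformal dimension of the boundary of a non-elementary hyperbolic group $\Lambda$ is a finite quasi-isometry invariant. If $q>1$ exceeds it, then $H^1(\Lambda,\ell^q(\Lambda))\ne0$ by \cite{BP}, so $\Lambda$ has an affine isometric action on $\ell^q(\Lambda)$ without a fixed point. By the second part of Theorem \ref{thm:precise}, the conformal dimension of the boundary of $\pi_1(P_d)$ therefore tends to infinity with $p$. Hence these groups represent infinitely many quasi-isometry classes.
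\end{proof}

\end{document}
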